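\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\chiH}[1]{\chi_{#1}(\R^n)}
\newcommand{\chiI}[1]{\chi^{\mathrm{ind}}_{#1}(\R^n)}
\newcommand{\Ham}{K_q^{\square N}}

\title{A short proof of a Euclidean Ramsey theorem for forests and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Axenovich, Liu, and Sagdeev proved that, for $n\ge2$, avoiding monochromatic unit-copies of a graph $H$ in $\R^n$ takes exactly $\chi(\R^n)$ colors if $H$ is a forest or an even cycle of length other than $4$, $6$, $10$, and exactly $\lceil\chi(\R^n)/2\rceil$ colors if $H$ is a long odd cycle.

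We give a short proof of this theorem, including its induced statements. All three cases come from a single graph, the incidence graph of the points and axis-parallel lines of a grid, which we find using Jensen's inequality and one change of variables. The only combinatorial result we quote is the de Bruijn--Erd\H{o}s theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The function $\chiH{H}$ for forests and cycles}

Euclidean Ramsey theory asks which configurations must appear in one color when space is colored with a given number of colors. Here the configurations are described by a finite graph $H$ with at least one edge. A \emph{unit-copy} of $H$ is the image of an injection $V(H)\to\R^n$ that sends adjacent vertices to points at distance $1$. It is \emph{induced} if no other pair of vertices is sent to points at distance $1$. We write $\chiH{H}$ and $\chiI{H}$ for the least number of colors in a coloring of $\R^n$ without a monochromatic unit-copy, respectively induced unit-copy, of $H$. For $H=K_2$, both are the usual chromatic number $\chi(\R^n)$, which is finite.

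The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[{Axenovich--Liu--Sagdeev~\cite[Theorem~1.1]{ALS}}]\label{thm:main}
For every integer $n\ge2$:
\begin{enumerate}
\setlength\itemsep{1ex}
\item If $F$ is a forest with at least one edge, then $\chiI{F}=\chiH{F}=\chi(\R^n)$.
\item If $\ell=4$ or $\ell\ge6$, then $\chiI{C_{2\ell}}=\chiH{C_{2\ell}}=\chi(\R^n)$.
\item There is $\ell_0=\ell_0(n)$ such that $\chiH{C_{2\ell+1}}=\lceil\chi(\R^n)/2\rceil$ whenever $\ell\ge\ell_0$.
\end{enumerate}
\end{theorem}

\subsection{A Tur\'an property of Cartesian powers of cliques}

We view the Cartesian power $\Ham$ as the graph on the group $\Z_q^N$ in which two vectors are adjacent if they differ in exactly one coordinate. A \emph{slice} is a set of $q$ vectors obtained by fixing all coordinates but one. Every slice is a clique, and every edge lies in exactly one slice.

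Let $[t]=\{1,\dots,t\}$. A \emph{grid point} is a word in $[t]^k$. Replacing one of its entries by the symbol $*$ gives a \emph{grid line} through it. Let $\Gamma(k,t)$ be the graph whose vertices are the grid points and grid lines, with each point joined to the $k$ lines through it. This graph is connected and bipartite.

\begin{theorem}\label{thm:grid}
Let $k,t\ge1$ and $q\ge2$ be integers, let $0<\delta\le1$, and let $N\ge(kt)^2\delta^{-kt^k}$. Every subgraph $R$ of $\Ham$ with at least a $\delta$-fraction of the edges contains a copy of $\Gamma(k,t)$ that is an induced subgraph of $\Ham$.
\end{theorem}

The forests and even cycles that we need can be drawn directly in the grid.

\begin{proposition}\label{pro:draw}
\
\begin{enumerate}
\setlength\itemsep{1ex}
\item Every forest is an induced subgraph of some $\Gamma(k,t)$.
\item If $\ell=4$ or $\ell\ge6$, and $t\ge\ell$, then $\Gamma(3,t)$ has an induced cycle of length $2\ell$ through the edge $e_0$ joining $(1,1,1)$ to $(*,1,1)$.
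\end{enumerate}
\end{proposition}

\subsection{Background and earlier proofs}

The original proof of Theorem~\ref{thm:main} rests on a theory of slice densities. A transfer theorem~\cite[Theorem~1.2]{ALS} cuts a Cartesian power into smaller powers and discards those of low dimension. Forests are then embedded by a minimum degree argument. Even cycles require an induced version of Conlon's theorem~\cite{C} on Tur\'an densities in the hypercube. That theorem unified results of Chung~\cite{Chung} and of F\"uredi and \"Ozkahya~\cite{FO}, and its proof passes to a layer near the middle, then to a subcube, and then applies a theorem of Erd\H{o}s~\cite{E} on hypergraphs. Odd cycles require a second decomposition and a stronger notion of Tur\'an density~\cite[Lemma~2.1~(2)]{ALS}.

Alm\'asi, Axenovich, and Sagdeev~\cite{AAS} found another route. Their results are stated for copies that need not be induced, and they cover more graphs, including $C_6$ and $C_{10}$. They iterate the hypergraph Ramsey theorem to obtain a Cube Layered Lemma. They then iterate that lemma along a chain of nested subcubes, with one step for each edge, or each relevant odd cycle, of the base graph.

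The proof below uses neither Ramsey's theorem nor any decomposition into subcubes or layers, and it never sorts slices by color, edge type, or cycle length. Two observations make this possible. First, in the group $\Z_q^N$ one can move from the center $\y$ of a star with leaves $\y-\uu_1,\dots,\y-\uu_k$ to the opposite corner $\y-\uu_1-\dots-\uu_k$ without changing the uniform distribution. This substitution replaces all the decompositions and their error estimates. Second, one copy of $\Gamma(k,t)$ suffices for each of the three parts. In particular, it has even cycles of many lengths through the same edge, so we do not need to know in advance the length of the odd cycle attached there.

Several ideas are borrowed. The upper bounds, the use of Cartesian powers and their slices, and the splicing of an odd cycle into an even one come from~\cite{ALS}. Counting stars and arranging them in a complete partite pattern is Conlon's idea, and for $q=2$ Theorem~\ref{thm:grid} is a form of his theorem, see~\cite{C} and~\cite[Theorem~A.1]{ALS}. Repeated convexity is the standard way to prove Erd\H{o}s's theorem~\cite{E}. The cycles in Proposition~\ref{pro:draw} are variants of the partite representations in~\cite{C} and of those of Axenovich reproduced in~\cite[Lemma~A.2]{ALS}.

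\subsection{Basic observations and known results}\label{sec:basic}

The upper bounds in Theorem~\ref{thm:main} are immediate. A proper coloring of $\R^n$ has no monochromatic unit distance, so $\chiI{H}\le\chiH{H}\le\chi(\R^n)$. Merging its $\chi(\R^n)$ colors in pairs gives $\lceil\chi(\R^n)/2\rceil$ classes, and in each class the unit distances form a bipartite graph. Hence $\chiH{C_{2\ell+1}}\le\lceil\chi(\R^n)/2\rceil$.

The de Bruijn--Erd\H{o}s theorem~\cite{BE} says that, for finite $r$, a graph is $r$-colorable if all its finite subgraphs are. We may therefore fix, for each $n\ge2$, a set
\[
V=\{\vv_a: a\in\Z_q\}\subseteq\R^n
\]
of $q=q(n)\ge2$ points whose unit distances form a graph of chromatic number $\chi(\R^n)$. The next lemma is a version of a theorem of Horvat and Pisanski~\cite[Theorem~3.4]{HP}. We include its proof.

\begin{lemma}\label{lem:rotate}
For every $N$ there is an injection $\Phi:\Z_q^N\to\R^n$ that maps each slice onto an isometric copy of $V$ and satisfies $\|\Phi(\x)-\Phi(\y)\|\ne1$ whenever $\x$ and $\y$ differ in at least two coordinates.
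\end{lemma}

Section~\ref{sec:powers} contains the proofs of Theorem~\ref{thm:grid} and Proposition~\ref{pro:draw}. Lemma~\ref{lem:rotate} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:euclid}, and Section~\ref{sec:end} discusses the limits of the method.

\section{Proofs of the results on Cartesian powers and grids}\label{sec:powers}

\subsection{A preliminary inequality}

Let $X,Y_1,\dots,Y_s$ be independent random variables with finitely many values, where the $Y_i$ are identically distributed. For any set $A$ of pairs, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\PP\big((X,Y_i)\in A\text{ for all }i\in[s]\big)
=\E\Big[\PP\big((X,Y_1)\in A\mid X\big)^s\Big]
\ge\PP\big((X,Y_1)\in A\big)^s.
\end{equation}

\subsection{Proofs of Theorem~\ref{thm:grid} and Proposition~\ref{pro:draw}}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $U\subseteq\Z_q^N$ be the set of vectors with exactly one nonzero coordinate. We call the position of that coordinate the \emph{direction} of the vector. Choose $\y\in\Z_q^N$ and $\uu_1,\dots,\uu_k\in U$ uniformly and independently. Then $\{\y,\y-\uu_1\}$ is a uniformly random edge of $\Ham$. By~\eqref{eq:jensen}, with probability at least $\delta^k$ all the edges $\{\y,\y-\uu_j\}$, $j\in[k]$, belong to $R$.

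Now substitute $\x=\y-\uu_1-\dots-\uu_k$. This change of variables is a bijection of $\Z_q^N\times U^k$, so $\x,\uu_1,\dots,\uu_k$ are again uniform and independent. Call a tuple $(\x,\uu_1,\dots,\uu_k)$ \emph{good} if $\x+\uu_1+\dots+\uu_k$ is joined in $R$ to each of the $k$ sums obtained by omitting one $\uu_j$. We have shown that a random tuple is good with probability at least $\delta^k$.

For $j=1,\dots,k$ in turn, replace $\uu_j$ by $t$ independent copies $\uu_{j,1},\dots,\uu_{j,t}$. Put
\[
\pi_j=\PP\big((\x,\uu_{1,p_1},\dots,\uu_{j,p_j},\uu_{j+1},\dots,\uu_k)\text{ is good for all }p_1,\dots,p_j\in[t]\big).
\]
Then $\pi_0\ge\delta^k$. Applying~\eqref{eq:jensen} with $Y_i=\uu_{j,i}$, and with $X$ consisting of all the other variables, gives $\pi_j\ge\pi_{j-1}^t$. Thus $\pi_k\ge\delta^{kt^k}$. On the other hand, the probability that two of the $kt$ vectors $\uu_{j,i}$ share a direction is at most $\binom{kt}{2}/N<\delta^{kt^k}$. So we can fix an outcome in which all $t^k$ tuples are good and all $kt$ directions are distinct.

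Set $\uu_{j,*}=\mathbf0$, and send each vertex $w$ of $\Gamma(k,t)$ to
\[
f(w)=\x+\uu_{1,w_1}+\dots+\uu_{k,w_k}.
\]
Goodness says precisely that $f$ maps the edges of $\Gamma(k,t)$ to edges of $R$. Since the directions are distinct, $f(w)$ and $f(w')$ differ in $d_1+\dots+d_k$ coordinates, where $d_j=0$ if $w_j=w'_j$, $d_j=1$ if exactly one of $w_j,w'_j$ is $*$, and $d_j=2$ otherwise. This sum is $0$ only if $w=w'$, and it is $1$ only if $w,w'$ are a grid point and a line through it. Hence $f$ is injective, and the resulting copy is induced in $\Ham$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:draw}~(1)]
A forest is an induced subgraph of a tree, obtained by joining a new vertex to one vertex of each component. So it suffices to start from a single vertex and show that a leaf can be attached to any vertex $w$ of an induced subgraph of $\Gamma(k,t)$, at the cost of increasing $k$ or $t$.

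If $w$ is a point, pass to $\Gamma(k+1,t)$ by appending $1$ to all words, and add the line $(w,*)$. Its only neighbor ending in $1$ is $(w,1)$. If $w$ is a line, pass to $\Gamma(k,t+1)$, and add the point obtained from $w$ by replacing $*$ with $t+1$. Its only neighbor without the symbol $t+1$ is $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:draw}~(2)]
We list $\ell$ grid points, starting with $(1,1,1)$ and $(2,1,1)$, so that two of them share a grid line if and only if they are cyclically consecutive. As $\ell\ge4$, no line then contains three of them. Therefore these points and the $\ell$ lines joining consecutive ones induce a cycle of length $2\ell$ through $e_0$.

For $\ell=4$, take $(1,1,1)$, $(2,1,1)$, $(2,2,1)$, $(1,2,1)$. For $\ell\ge6$, take the first $\ell-3$ points of the staircase
\[
(1,1,1),\ (2,1,1),\ (2,2,1),\ (3,2,1),\ (3,3,1),\ \dots.
\]
The last of them is some $(a,b,1)$ with $2\le a,b\le\ell$. Return one level higher through
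\[
(a,b,2),\ (1,b,2),\ (1,1,2).
\]
Non-consecutive points on the same level differ in both of the first two coordinates. Points on different levels share a line only if their first two coordinates agree. Since $(1,b,1)$ is not on the staircase, this happens only for the two consecutive pairs at its ends.
\end{proof}

\section{Proofs of the results in Euclidean space}\label{sec:euclid}

\begin{proof}[Proof of Lemma~\ref{lem:rotate}]
Take independent uniformly random rotations $T_1,\dots,T_N$ of $\R^n$, and put
\[
\Phi(\x)=T_1\vv_{x_1}+\dots+T_N\vv_{x_N}.
\]
Each slice is mapped bijectively onto a translate of some $T_iV$. It remains to show that if $\x$ and $\y$ differ in at least two coordinates, then almost surely $\|\Phi(\x)-\Phi(\y)\|\notin\{0,1\}$. As there are finitely many pairs, some choice of rotations then works for all of them.

The difference $\Phi(\x)-\Phi(\y)$ is a sum of at least two independent vectors, each uniform on a sphere of positive radius centered at the origin. Since $n\ge2$, such a vector has probability zero of hitting any given point or affine hyperplane. Write the sum as $\ww+\z$, where $\z$ is the last summand. Conditioning on all but one summand of $\ww$ shows that $\ww\ne\mathbf0$ almost surely. For fixed $\ww\ne\mathbf0$, the condition $\|\ww\|^2+\|\z\|^2+2\langle\ww,\z\rangle\in\{0,1\}$ confines $\z$ to two hyperplanes, because $\|\z\|$ is constant. So it has probability zero.
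\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds were shown in Section~\ref{sec:basic}. For the lower bounds in (1) and (2), use Proposition~\ref{pro:draw} to choose $k,t$ such that the given forest or cycle is an induced subgraph of $\Gamma(k,t)$. For (3), let $\ell\ge\ell_0:=\lfloor q/2\rfloor+5$, and put $k=3$ and $t=\ell$.

Let $N=(kt)^2q^{2kt^k}$, and identify $\Z_q^N$ with its image in $\R^n$ under the map of Lemma~\ref{lem:rotate}. Any graph $R$ formed by choosing one pair from each slice has a $1/\binom q2$-fraction of the edges of $\Ham$. By Theorem~\ref{thm:grid} with $\delta=q^{-2}$, it contains a copy $\Gamma'$ of $\Gamma(k,t)$ that is induced in $\Ham$. Given an $r$-coloring of $\R^n$, we choose $R$ as follows.

\smallskip
\emph{Items (1) and (2).} Suppose that $r<\chi(\R^n)$. Each slice is a copy of $V$, so it contains two points of the same color at distance $1$. Put one such pair from each slice into $R$. Since $\Gamma'$ is connected, it is monochromatic. Its edges have length $1$. Its non-adjacent vertices differ in at least two coordinates, so they are not at distance $1$. Thus $\Gamma'$ is a monochromatic induced unit-copy of $\Gamma(k,t)$, and it contains an induced unit-copy of the given forest or cycle.

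\smallskip
\emph{Item (3).} Suppose that $r<\lceil\chi(\R^n)/2\rceil$, that is, $2r<\chi(\R^n)$. Each slice contains a monochromatic odd cycle with edges of length $1$, since otherwise splitting every color in two would properly color $V$ with $2r$ colors. Choose one such cycle in each slice, and put one of its edges into $R$. As before, $\Gamma'$ is monochromatic and its edges have length $1$.

Let $e$ be the edge of $\Gamma'$ corresponding to $e_0$. Let $C$ be the odd cycle chosen in the slice of $e$, so that $e$ is an edge of $C$, and let $2i+1\le q$ be its length. The number $m=\ell-i+1$ satisfies $6\le m\le t$, so Proposition~\ref{pro:draw}~(2) gives a cycle $C'$ of length $2m$ through $e$ in $\Gamma'$. The cycles $C$ and $C'$ share only the endpoints of $e$: the slice is a clique of $\Ham$, and the induced bipartite subgraph $\Gamma'$ cannot have three vertices in a clique. Deleting the edge $e$ from $C\cup C'$ therefore leaves a monochromatic unit-copy of the cycle of length $(2i+1)+2m-2=2\ell+1$.
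\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The grid explains the exceptions in Theorem~\ref{thm:main}~(2). A cycle of length $2\ell$ in $\Gamma(k,t)$ gives a closed walk with $\ell$ axis-parallel steps, in which cyclically consecutive steps use different axes and no axis is used exactly once. This is impossible for $\ell=2,3$. For $\ell=5$, two axes would have to alternate along an odd number of steps, which is also impossible. So our method does not reach $C_6$ and $C_{10}$, for which we refer to~\cite{AAS}. It also says nothing about $C_4$, where Moore and Sagdeev~\cite{MS} proved that $\chi^{\mathrm{ind}}_{C_4}(\R^2)>2$.

Our threshold $\ell_0=\lfloor q/2\rfloor+5$ is the same as in~\cite{ALS}, and~\cite[Theorem~2]{AAS} lowers the additive constant. Both bounds depend on $q$, and hence on the dimension. A positive answer to the following would settle a question from~\cite[Section~6]{ALS} about fixed non-bipartite graphs.

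\begin{question}
Can $\ell_0$ in Theorem~\ref{thm:main}~(3) be chosen independently of $n$?
\end{question}

\end{document}
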